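\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[High temperature expansion on a cylinder]{A short proof of the high temperature expansion for the directed polymer on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Brunet, Gu and Komorowski on the high temperature expansion of the free energy of a directed polymer on a cylinder, in every dimension. The proof applies It\^o's formula to the squared Fourier modes of the endpoint distribution. Since each mode has modulus at most one, the result is a closed system of linear inequalities, which is solved by taking a supremum. No invariant measure, higher correlation function or regularity estimate is needed. The remainder is explicit, so the high temperature and large volume limits can also be taken together.
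\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $d\ge1$, $L>0$ and $\bT_L^d=\R^d/L\Z^d$. For an inverse temperature $\beta>0$, let $u\geq0$ be the It\^o solution of the stochastic heat equation
\begin{equation}\label{e.she}
\partial_t u=\frac12\Delta u+\beta uV,\qquad u(0,\cdot)=\delta,\qquad t>0,\ x\in\bT_L^d,
\end{equation}
driven by a centered Gaussian noise with covariance
\[
\E[V(t,x)V(s,y)]=\delta(t-s)R_L(x-y),\qquad R_L(x)=\sum_{m\in\Z^d}R(x+Lm).
\]
Here $R$ is a fixed smooth, compactly supported, non-negative function on $\R^d$ with $\int R=1$ and
\[
\hat R(\xi):=\int_{\R^d}R(x)e^{-i2\pi\xi\cdot x}dx\ge0,\qquad \xi\in\R^d.
\]
In particular $\hat R$ is an even Schwartz function and $\hat R\le\hat R(0)=1$. When the support of $R$ fits in the torus, as is assumed in \cite{BGK}, $R_L$ is just $R$.

The partition function of the polymer is the total mass of $u$. In terms of a Brownian motion $B$ on $\bT_L^d$, started at $0$ and independent of $V$,
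\begin{equation}\label{e.fk}
Z_t=\int_{\bT_L^d}u(t,x)dx=\E_B\exp\Big\{\beta\int_0^tV(s,B_s)ds-\frac12\beta^2R_L(0)t\Big\}.
\end{equation}
The limiting free energy is
\begin{equation}\label{e.free}
\gamma_L(\beta)=\lim_{t\to\infty}\frac1t\E\log Z_t ,
\end{equation}
and it is also the limit of $t^{-1}\log Z_t$, see \cite[(1.4)]{BGK}. The existence of the limit serves only to define $\gamma_L(\beta)$, as all our estimates hold at finite $t$.

Our purpose is to give a short proof of the following result.

\begin{theorem}[{Brunet, Gu and Komorowski \cite[Theorem 1.1]{BGK}}]\label{t.main}
For every $L>0$,
\begin{equation}\label{e.expansion}
\gamma_L(\beta)=\gamma_L^{(2)}\beta^2+\gamma_L^{(4)}\beta^4+O(\beta^6)\qquad\text{as }\beta\to0,
\end{equation}
where
\[
\gamma_L^{(2)}=-\frac1{2L^d},\qquad
\gamma_L^{(4)}=-\frac1{8\pi^2L^{2d-2}}\sum_{0\ne n\in\Z^d}\frac1{|n|^2}\hat R^2\Big(\frac nL\Big).
\]
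As $L\to\infty$,
\begin{equation}\label{e.limits}
\begin{aligned}
\gamma_L^{(4)}&\to-\frac1{24} &&\text{if }d=1,\\
\frac{L^2}{\log L}\gamma_L^{(4)}&\to-\frac1{4\pi} &&\text{if }d=2,\\
L^d\gamma_L^{(4)}&\to-\frac1{8\pi^2}\int_{\R^d}|\xi|^{-2}\hat R^2(\xi)d\xi &&\text{if }d\ge3.
\end{aligned}
\end{equation}
\end{theorem}

The proof gives an explicit remainder in \eqref{e.expansion}, see \eqref{e.explicit} below.

\subsection{Context}

The free energy on a cylinder was computed by Brunet and Derrida \cite{BD}, with the replica method, for the $1+1$ spacetime white noise. The paper \cite{BGK} confirmed that computation, which we do not revisit, and proved Theorem~\ref{t.main} for smooth noise. We refer to \cite{Comets} for directed polymers in general and to \cite{GKsurvey} for the periodic setting.

The proof in \cite{BGK} is built on the stationary law of the polymer endpoint. It takes from \cite{GK} the ergodic theory of the endpoint process and moment bounds for its stationary density, and from \cite{GH} a hierarchy of PDEs for the correlation functions of that density. These functions are shown to be smooth. The two-point function is then expanded in $\beta$, with the help of estimates on the three- and four-point functions. The survey \cite{GKsurvey} describes the same route. Expanding a Lyapunov exponent through the invariant measure of the projective process is a classical method, see \cite{APW}, and \cite{MNP} for SPDEs.

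We work instead with the time averages $a_n$ of the mean squared Fourier modes of the endpoint distribution. The free energy is a linear function of these numbers. For $n\neq0$, the Laplacian damps the $n$-th squared mode at a rate $\lambda_n$, and the noise feeds it from the zero mode at a rate $\beta^2r_n$, where $r_n$ is the $n$-th Fourier coefficient of $R_L$. Every other term in its drift contains at least two nonzero modes. Since the modes of a probability measure are bounded by one, such terms are controlled by the $a_k$ themselves. Thus the problem closes at the level of second moments, and $a_n\approx\beta^2r_n/\lambda_n$ follows directly.

The two It\^o computations below are of a known kind. The decomposition of $\log Z_t$ is standard, see \cite{CN} and \cite[Chapter 5]{Comets}. The drift of a squared mode is the two-replica case, written in Fourier variables, of a formula found by Carmona and Hu \cite{CH} for a lattice model, which in the continuum is the hierarchy of \cite{GH}. We derive both identities here. Our contribution is the closed inequality \eqref{e.closed} and its use in place of the stationary theory.

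Section~\ref{s.modes} contains the stochastic calculus, and Section~\ref{s.proof} proves Theorem~\ref{t.main}. Section~\ref{s.joint}, which is not needed for the theorem, draws a consequence of the explicit remainder.

\section{Fourier modes of the endpoint distribution}\label{s.modes}

For $n\in\Z^d$, set
\[
e_n(x)=e^{i2\pi n\cdot x/L},\qquad \lambda_n=\frac{4\pi^2|n|^2}{L^2},\qquad r_n=\frac1{L^d}\hat R\Big(\frac nL\Big).
\]
Then $\Delta e_n=-\lambda_ne_n$ and $R_L=\sum_nr_ne_n$, with
\[
0\le r_n=r_{-n}\le r_0=L^{-d},\qquad \sum_nr_n=R_L(0)<\infty .
\]

Let $U_n(t)=\int_{\bT_L^d}e_n(x)u(t,x)dx$, so that $U_0=Z$. Testing \eqref{e.she} against $e_n$, that is, using its weak formulation (see e.g.\ \cite{DZ}), gives
\[
dU_n=-\frac12\lambda_nU_n\,dt+dM_n,\qquad
M_n(t)=\beta\int_0^t\!\int_{\bT_L^d}e_n(x)u(s,x)V(s,x)\,dxds .
\]
The $M_n$ are continuous martingales. We take brackets to be complex bilinear. Since $R_L(x-y)=\sum_jr_je_j(x)\overline{e_j(y)}$,
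\begin{equation}\label{e.bracket}
d\la U_n,\overline{U_m}\ra=\beta^2\sum_jr_jU_{n+j}\overline{U_{m+j}}\,dt .
\end{equation}
The non-negative martingale $Z$ never vanishes: it would stay at $0$ after hitting it, whereas $Z_t>0$ almost surely for each $t$ by \eqref{e.fk}.

The Fourier modes of the endpoint distribution $u(t,x)dx/Z_t$ are
\[
\rho_n=U_n/Z .
\]
Because it is a probability measure,
\begin{equation}\label{e.trivial}
\rho_0=1,\qquad \rho_{-n}=\overline{\rho_n},\qquad |\rho_n|\le1 .
\end{equation}
Fix $t>0$ and define
\[
a_n=\frac1t\int_0^t\E|\rho_n(s)|^2ds\in[0,1].
\]

\begin{lemma}\label{l.main}
We have
\begin{equation}\label{e.overlap}
\frac1t\E\log Z_t=-\frac{\beta^2}2\Big(r_0+\sum_{n\ne0}r_na_n\Big),
\end{equation}
and, for every $n\ne0$,
\begin{equation}\label{e.closed}
|\lambda_na_n-\beta^2r_n|\le\frac1t+\beta^2\sum_{k\ne0}(3r_{k-n}+5r_k)\,a_k .
\end{equation}
\end{lemma}

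\begin{proof}
By It\^o's formula and \eqref{e.bracket},
\[
d\log Z=\frac{dZ}Z-\frac{\beta^2}2\sum_jr_j|\rho_j|^2dt .
\]
The local martingale $\int dZ/Z$ has bracket at most $\beta^2R_L(0)t$ at time $t$, so its mean is zero. As $Z_0=1$, this proves \eqref{e.overlap}.

Now let $n\neq0$, and apply It\^o's formula to $|\rho_n|^2=U_n\overline{U_n}Z^{-2}$. The drift is
\[
-\lambda_n|\rho_n|^2dt+\frac{d\la U_n,\overline{U_n}\ra}{Z^2}
-4\re\frac{\overline{U_n}\,d\la U_n,Z\ra}{Z^3}+3\frac{|U_n|^2\,d\la Z\ra}{Z^4}.
\]
Hence, by \eqref{e.bracket}, there is a local martingale $N$ with $N_0=0$ such that
\begin{equation}\label{e.ito}
d|\rho_n|^2=\Big(-\lambda_n|\rho_n|^2+\beta^2\sum_jr_jD_j\Big)dt+dN,
\end{equation}
where
\[
D_j=|\rho_{n+j}|^2-4\re\big(\rho_{n+j}\overline{\rho_n\rho_j}\big)+3|\rho_n\rho_j|^2 .
\]
From \eqref{e.trivial} we read off
\begin{align*}
D_0&=0,\\
|D_{-n}-1|&=4|\rho_{-n}|^2-3|\rho_{-n}|^4\le4|\rho_{-n}|^2,\\
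|D_j|&\le|\rho_{n+j}|^2+4|\rho_{n+j}||\rho_j|+3|\rho_j|^2\le3|\rho_{n+j}|^2+5|\rho_j|^2 .
\end{align*}
We use the last bound only for $j\notin\{0,-n\}$, when both $n+j$ and $j$ are nonzero. Summing against $r_j$ gives
\begin{equation}\label{e.pointwise}
\Big|\sum_jr_jD_j-r_n\Big|\le\sum_{k\ne0}(3r_{k-n}+5r_k)|\rho_k|^2 .
\end{equation}
In \eqref{e.ito} the process $|\rho_n|^2$ and its drift are bounded, so $N$ is bounded on $[0,t]$ and has mean zero. Integrate \eqref{e.ito} over $[0,t]$, take the expectation and divide by $t$. The left side is then at most $1/t$ in absolute value, and \eqref{e.pointwise} yields \eqref{e.closed}.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

Define
\begin{equation}\label{e.g}
g_L=\sup_{n\in\Z^d}\sum_{k\ne0}\frac{r_{k-n}}{\lambda_k}\le\frac{L^2R_L(0)}{4\pi^2}<\infty .
\end{equation}

\begin{proposition}\label{p.explicit}
If $16\beta^2g_L\le1$, then for all $t>0$,
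\begin{equation}\label{e.explicit}
\Big|\frac1t\E\log Z_t-\gamma_L^{(2)}\beta^2-\gamma_L^{(4)}\beta^4\Big|\le\frac{8g_L^2}{L^d}\beta^6+\frac{\beta^2g_L}t .
\end{equation}
\end{proposition}

\begin{proof}
Let $A=\sup_{n\ne0}\lambda_na_n$. It is finite, by \eqref{e.closed} and $a_k\le1$. Inserting $a_k\le A/\lambda_k$ in \eqref{e.closed}, we obtain
\[
|\lambda_na_n-\beta^2r_n|\le\frac1t+8\beta^2g_LA,\qquad n\ne0 .
\]
Taking the supremum over $n$ gives $A\le\beta^2r_0+1/t+A/2$, so $A\le2\beta^2r_0+2/t$. The last display therefore implies
\begin{equation}\label{e.modes}
|\lambda_na_n-\beta^2r_n|\le16\beta^4g_Lr_0+\frac2t,\qquad n\ne0 .
\end{equation}
Since $\gamma_L^{(2)}=-\frac12r_0$ and $\gamma_L^{(4)}=-\frac12\sum_{n\ne0}r_n^2/\lambda_n$, the identity \eqref{e.overlap} can be written as
\[
\frac1t\E\log Z_t-\gamma_L^{(2)}\beta^2-\gamma_L^{(4)}\beta^4
=-\frac{\beta^2}2\sum_{n\ne0}\frac{r_n}{\lambda_n}\big(\lambda_na_n-\beta^2r_n\big).
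\]
Now \eqref{e.explicit} follows from \eqref{e.modes} and $\sum_{n\ne0}r_n/\lambda_n\le g_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Letting $t\to\infty$ in \eqref{e.explicit} proves \eqref{e.expansion}. The limits \eqref{e.limits} concern an explicit sum, and we evaluate them much as in \cite{BGK}. Write $\varphi=\hat R^2$, an even Schwartz function with $0\le\varphi\le\varphi(0)=1$. Below $L\ge2$, and $C$ depends only on $d$ and $R$.

For $d=1$, dominated convergence gives $\sum_{n\ne0}n^{-2}\varphi(n/L)\to\pi^2/3$, so $\gamma_L^{(4)}\to-1/24$.

For $d=2$, we have $|\varphi(\xi)-\mathbf 1_{|\xi|\le1}|\le C|\xi|^2(1+|\xi|)^{-4}$, and $L^{-2}\sum_n(1+|n|/L)^{-4}\le C$. Hence
\[
-8\pi^2L^2\gamma_L^{(4)}=\sum_{n\ne0}\frac{\varphi(n/L)}{|n|^2}
=\sum_{0<|n|\le L}\frac1{|n|^2}+O(1)=2\pi\log L+O(1).
\]

For $d\ge3$, let $F(\xi)=|\xi|^{-2}\varphi(\xi)$. Let $F_L$ equal $F(n/L)$ on the cube $L^{-1}(n+[-\frac12,\frac12)^d)$ for $n\ne0$, and vanish on the central cube. Then
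\[
-8\pi^2L^d\gamma_L^{(4)}=\int_{\R^d}F_L(\xi)d\xi ,
\]
and $F_L\to F$ pointwise away from the origin. On the cube indexed by $n\ne0$ we have $|\xi|\le(1+\sqrt d)|n|/L$. So $0\le F_L(\xi)\le C|\xi|^{-2}(1+|\xi|)^{-d}$, which is integrable, and dominated convergence finishes the proof.
\end{proof}

\section{Large tori}\label{s.joint}

Theorem~\ref{t.main} sends $\beta\to0$ first and $L\to\infty$ afterwards. Proposition~\ref{p.explicit} allows the two parameters to vary together. Put $\ell_L=L$ if $d=1$, $\ell_L=\log L$ if $d=2$, and $\ell_L=1$ if $d\ge3$.

\begin{corollary}
There are $c,C>0$, depending only on $d$ and $R$, such that for $L\ge2$ and $\beta^2\ell_L\le c$,
\[
\big|\gamma_L(\beta)-\gamma_L^{(2)}\beta^2-\gamma_L^{(4)}\beta^4\big|\le C\beta^6\ell_L^2L^{-d}.
\]
In particular, whenever $L\to\infty$ and $\beta^2\ell_L\to0$, the quantity
\[
\frac{L^d}{\beta^4\ell_L}\Big(\gamma_L(\beta)+\frac{\beta^2}{2L^d}\Big)
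\]
converges to the constant given in \eqref{e.limits} for that dimension.
\end{corollary}

\begin{proof}
In \eqref{e.g}, use $r_{k-n}\le L^{-d}$ when $|k|\le L$, and $\lambda_k\ge4\pi^2$ when $|k|>L$. As $R_L(0)$ is bounded for $L\ge2$, this gives
\[
4\pi^2g_L\le L^{2-d}\sum_{0<|k|\le L}|k|^{-2}+R_L(0)\le C\ell_L .
\]
The first claim follows by letting $t\to\infty$ in \eqref{e.explicit}. The second follows from the first and \eqref{e.limits}.
\end{proof}

\end{document}
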